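\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oc}{\mathcal{O}}
\newcommand{\ic}{\mathcal{I}}
\newcommand{\Ptw}{\mathbb{P}^2}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wF}{\widetilde F}
\newcommand{\seg}[2]{\mathopen]#1,#2\mathclose]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}

\title[Ranks and Chern classes.]{Ranks and Chern classes of globally generated vector bundles on $\Ptw$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
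We determine, in any characteristic, the ranks and Chern classes of the globally generated vector bundles on $\Ptw$ without trivial summand, as well as their Hilbert functions. For almost all Chern classes we also find the ranks of the indecomposable ones.
\end{abstract}

\maketitle

\section*{Introduction.}

We work on $\Ptw$ over an algebraically closed field $K$ of any characteristic. In characteristic zero, Ellia \cite{E} found the pairs $(c,y)=(c_1,c_2)$ of the globally generated bundles of rank two. His list has gaps, which he traced to the L\"uroth semigroup of a smooth plane curve, computed by Greco--Raciti \cite{GR} and Coppens \cite{Co}. One can add trivial summands, or divide by a trivial subbundle, so the same pairs occur in every rank $r\ge2$. The real question in higher rank is therefore: \emph{for which $(r,c,y)$ is there a globally generated bundle without trivial summand, or even an indecomposable one?}

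For $c\le5$ the globally generated bundles on $\Ptw$ were classified by Anghel, Coand\u a and Manolache \cite{ACM}, after work of Sierra and Ugaglia \cite{SU} and others. For arbitrary $c$, Coskun and Huizenga \cite{CH}, extending a rank two result of Le Potier, decide when the \emph{general} stable bundle is globally generated. This does not account for the unstable bundles, nor for those with special cohomology, and the gaps come from these.

Our answer needs one definition. Let $c>0$. An \emph{expansion} of $(c,y)$ is a quadruple $(k,l,m,e)$ of non-negative integers such that
$$c=k+l+m,\qquad y=mc+kl+e,\qquad e\le k^2,\qquad a\le m,\qquad b\le l,$$
where $a=\lfloor e/k\rfloor$ and $b=\lfloor (k^2-e)/k\rfloor$ (and $a=b=0$ if $k=0$). Put $f=e-ak$. If $(c,y)$ has an expansion, we will see that there is only one with $k$ minimal. For this \emph{minimal expansion} we set
$$R(c,y)=\frac{m(m+3)}2+\frac{a(a+3)}2+\min(l,1)+\min(b,1)+\eta,$$
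where $\eta=0$ if $f=0$, and $\eta=\max(0,f-b+1)$ if $f>0$.

\begin{theorem}\label{A}
Let $c>0$ and $r\ge2$.
\begin{enumerate}
\item There is a globally generated bundle on $\Ptw$ of rank $r$ with Chern classes $(c,y)$ if and only if $(c,y)$ has an expansion.
\item There is one without trivial summand if and only if, in addition, $r\le R(c,y)$.
\item The maximum of $h^0(F)$ over the bundles in {\rm(1)} is $r+R(c,c^2-y)$.
\end{enumerate}
\end{theorem}

For $r=2$ in characteristic zero, (1) is Ellia's theorem in another form. For indecomposable bundles the bound drops slightly. With the notations of the minimal expansion, put $\nu=3$ if $f>0$ and $f-b\in\{0,1\}$, and $\nu=2$ otherwise.

\begin{theorem}\label{B}
Assume that $(c,y)$ has an expansion, and let $R=R(c,y)$.
\begin{enumerate}
\item For $2\le r\le R-\nu$ there is an indecomposable globally generated bundle of rank $r$ with Chern classes $(c,y)$.
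\item If $a\ge3$ and $b\ge3$, there is none of rank greater than $R-2$.
\end{enumerate}
Moreover, for all but $o(c^2)$ of the integers $y\in[0,c^2]$, an expansion exists, $a,b\ge3$ and $\nu=2$. For these $y$ the ranks that occur are exactly $2,\dots,R-2$.
\end{theorem}

For the remaining $y$, at most three ranks are in doubt, and we do not settle them. As an application we find the classes of the nondegenerate morphisms from $\Ptw$ to any Grassmannian. We also show that for $0<y<c^2$ they can be taken birational onto their image, a point left open for $G(1,3)$ at the end of \cite{E} (Section~\ref{S:Gr}).

We use free resolutions instead of liaison and the Cayley--Bacharach condition. The resolutions of vector bundles on $\Ptw$ are described by Bohnhorst and Spindler \cite{BS} in rank two, and by Zhang \cite{Z}, together with the Hilbert functions, in any rank; see also \cite{BC}. We observe that their criterion, applied a second time to another part of the same matrix, detects global generation. This yields all the Hilbert functions of globally generated bundles (Theorem~\ref{char}). We then show that, for given rank and Chern classes, one of these functions dominates all the others (Proposition~\ref{max}). The results of \cite{E,GR,Co} are not used in the proofs.

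\section{General facts and the character of a bundle.}\label{S:gen}

Let $F$ be globally generated of rank $r$. Any $r-2$ general sections span a trivial subbundle, and a general subspace of dimension at least $r+2$ of a generating space of sections still generates $F$. Both facts are dimension counts, valid in any characteristic. A non-zero morphism $F\to\oc$ splits, so $h^0(F^*)$ is the number of trivial summands of $F$.

We recall two constructions from \cite{SU} and \cite[Section 1]{ACM}. If $H^0(F^*)=0$, the universal extension
\begin{equation}\label{univ}
0\to H^1(F^*)^*\otimes\oc\to\wF\to F\to0
\end{equation}
is globally generated, and $H^0(\wF^*)=H^1(\wF^*)=0$. Next, for $E$ globally generated, let $P(E)$ be the dual of the kernel of $H^0(E)\otimes\oc\to E$. Then $H^i(P(E)^*)=0$ for $i=0,1$. If also $H^i(E^*)=0$ for $i=0,1$, then $H^0(P(E))=H^0(E)^*$. In this case an endomorphism of $P(E)$ induces, through its action on global sections, an endomorphism of $E$ which determines it.

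Now let $F$ be any bundle of rank $r$. The module $H^0_*(F)$ has depth at least two, so its minimal free resolution gives
\begin{equation}\label{res}
0\to A=\bigoplus_n\oc(-n)^{\alpha(n)}\to B=\bigoplus_n\oc(-n)^{\beta(n)}\to F\to0.
\end{equation}

\begin{definition}
Put $g(j)=\sum_{n<j}(\beta(n)-\alpha(n))$. The \emph{character} of $F$ is the finitely supported function $w:\bZ\to\bZ$ given by $w(j)=g(j)$ for $j\le0$, and $w(j)=g(j)-r$ for $j\ge1$.
\end{definition}

Write $\un_I$ for the indicator function of $I$, and $x_+=\max(x,0)$. For $n\ge0$ the character of $\oc(n)$ is $\un_{\seg{-n}{0}}$, and that of $\oc(-n)$ is $-\un_{\seg{0}{n}}$. For any finitely supported $w$ we set
\begin{gather*}
\deg w=\sum_jw(j),\qquad\mu(w)=\sum_jj\,w(j),\qquad\rho(w)=\sum_j(j+1)_+\,w(j),\\
N_w(t)=\sum_{j\le t}w(j),\qquad H_w(n)=\sum_j(n+2-j)_+\,w(j)=\sum_{t\le n+1}N_w(t).
\end{gather*}
We have the following formulas. It is enough to check them on line bundles, since $h^0$, $\chi$, $c_1$ and $c_1^2-2c_2$ are additive in \eqref{res}.
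\begin{gather}
h^0(F(n))=r\,h^0(\oc(n))+H_w(n),\label{h0}\\
\chi(F(n))=r\,\chi(\oc(n))+\sum_j(n+2-j)\,w(j),\label{chi}\\
c_1(F)=\deg w,\qquad c_2(F)=\binom{\deg w}2+\mu(w).\label{chern}
\end{gather}
The second difference $H_w(n)-2H_w(n-1)+H_w(n-2)$ equals $w(n+1)$. So, the rank being given, the character is equivalent to the Hilbert function. In particular it is unchanged when $F$ is divided by a trivial subbundle. Taking $n=-3$ and using Serre duality, we get
\begin{equation}\label{rho}
r-h^0(F^*)+h^1(F^*)=\rho(w).
\end{equation}

We say that $w$ has \emph{type} $(c,y)$ if $\deg w=c$ and $\binom c2+\mu(w)=y$. The function $w^\vee(j)=w(1-j)$ then has type $(c,c^2-y)$, and
\begin{equation}\label{rhoH}
\rho(w)=H_w(-3)+\deg w+\mu(w),\qquad\rho(w^\vee)=H_w(0).
\end{equation}
Finally, if $\deg v=\deg w$, summation by parts gives
\begin{equation}\label{parts}
\mu(w)-\mu(v)=\sum_t\bigl(N_v(t)-N_w(t)\bigr).
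\end{equation}

\section{Hilbert functions.}

\begin{definition}
A \emph{segment} is a set of integers $\seg{-l}{m}$ with $l,m\ge0$ (it may be empty). A function $w:\bZ\to\bZ_{\ge0}$ is \emph{admissible} if $\{w\ge1\}$ and $\{w\ge2\}$ are both segments.
\end{definition}

Note that $w$ is admissible if and only if $w^\vee$ is. The next lemma is the criterion of \cite{BS,Z}; we include its short proof.

\begin{lemma}\label{surj}
Let $L=\bigoplus\oc(p_i)$ and $M=\bigoplus\oc(q_i)$. There is a surjection $L\to M$ whose matrix has no non-zero constant entry if and only if, for every $n$ among the $q_i$,
$$\#\{i\mid p_i<n\}\ge\#\{i\mid q_i\le n\}+2.$$
\end{lemma}

\begin{proof}
Such a surjection induces a surjection $\bigoplus_{p_i<n}\oc(p_i)\to\bigoplus_{q_i\le n}\oc(q_i)$. If the inequality fails, the kernel is zero or a line bundle, and the surjection splits. This is impossible for a matrix without non-zero constant entries.

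Conversely, order the $p_i$ and the $q_i$ increasingly, so that $p_{i+2}<q_i$. In row $i$, put the appropriate powers of the coordinates $x_0,x_1,x_2$ in columns $i,i+1,i+2$, and zeros elsewhere. At any point, the first non-vanishing coordinate gives a triangular maximal minor with non-zero diagonal.
\end{proof}

\begin{theorem}\label{char}
Let $r\ge2$. A function $w$ is the character of a globally generated bundle of rank $r$ if and only if it is admissible. The bundle can be chosen without trivial summand if and only if, in addition, $r\le\rho(w)$.
\end{theorem}

\begin{proof}
In \eqref{res}, write $B=B_+\oplus B_-$, where $B_-$ is the sum of the summands of negative degree. The bundle $B_+$ is globally generated and $H^0(B_+)\to H^0(F)$ is onto. Hence $F$ is globally generated if and only if $B_+\to F$ is onto, that is, if and only if $A\to B_-$ is onto.

Assume $F$ is globally generated. Lemma \ref{surj}, applied to $B^*\to A^*$ and to $A\to B_-$, gives
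\begin{align}
\alpha(n)>0&\ \Longrightarrow\ g(n+1)\ge2\ \text{ and }\ g(n)\ge3,\label{i1}\\
n\ge1,\ \beta(n)>0&\ \Longrightarrow\ w(n)\ge2\ \text{ and }\ w(n+1)\ge3.\label{i2}
\end{align}
Here we used that $w(n)=\sum_{i\ge n}(\alpha(i)-\beta(i))$ for $n\ge1$. By \eqref{i1}, as $j$ goes up from $-\infty$ to $0$, the function $w$ starts from $0$ and every decrease ends at a value $\ge2$. By \eqref{i2}, the same holds as $j$ goes down from $+\infty$ to $1$. This says that $w$ is admissible.

Conversely let $w$ be admissible. Define $g$ from $w$ and $r$, and put $\beta(n)=(g(n+1)-g(n))_+$ and $\alpha(n)=(g(n)-g(n+1))_+$. If $\alpha(n)>0$ then $g(n+1)\ge2$: this follows from admissibility for $n<0$, and from $r\ge2$ for $n\ge0$. If $n\ge1$ and $\beta(n)>0$, then $w(n)\ge2$ by admissibility. These are the inequalities of Lemma \ref{surj} for $B^*\to A^*$ and for $A\to B_-$. So the two surjectivity conditions define non-empty open subsets of $\Hom(A,B)$. The cokernel of a morphism lying in both is a globally generated bundle of rank $r$ and character $w$.

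If $F$ has no trivial summand, then $r\le\rho(w)$ by \eqref{rho}. Conversely, take a globally generated bundle of character $w$, remove its trivial summands, and form the extension \eqref{univ}. The result has character $w$, and rank $\rho(w)$ by \eqref{rho}. Divide it by $\rho(w)-r$ general sections.
\end{proof}

\section{The maximal character.}

Let $w$ be admissible, with support $I$, and let $J=\{w\ge2\}$. Then $w=\un_I+\un_J+w''$, where $w''=(w-2)_+$ is supported on $J$. We call $w$ \emph{extremal} if $\deg w''\le1$. To \emph{move a unit} from $i$ to $j$ is to add $\un_{\{j\}}-\un_{\{i\}}$.

\begin{lemma}\label{exp}
The extremal functions of type $(c,y)$ correspond bijectively to the expansions of $(c,y)$, by
\begin{equation}\label{wmax}
w=\un_{\seg{-l}{m}}+\un_{\seg{-b}{a}}+\un_{\{f-b\}},
\end{equation}
where the last term is omitted if $f=0$. For a minimal expansion, $\rho(w)$ is the number $R(c,y)$ of the introduction.
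\end{lemma}

\begin{proof}
Write $I=\seg{-l}{m}$, $J=\seg{-b}{a}$, $k=c-l-m$ and $e=\binom k2+\mu(w-\un_I)$. Since $\mu(\un_I)=\binom{m+1}2-\binom l2$, we find $y=mc+kl+e$. If $w''=0$, then $k=a+b$ and $e=ak$. If $w''=\un_{\{j\}}$, then $k=a+b+1$ and $e=ak+(b+j)$, where $j\in J$ means $1\le b+j\le k-1$. So, for fixed $k$, each $e\in[0,k^2]$ comes from exactly one pair $(J,w'')$, and $a,b,f$ are as in the introduction. The inclusion $J\subset I$ means $a\le m$ and $b\le l$. Finally $\rho(\un_I)=m(m+3)/2+\min(l,1)$, and likewise for $J$.
\end{proof}

\begin{lemma}\label{spread}
For any admissible $w$ there is an extremal function of the same type whose support contains that of $w$.
\end{lemma}

\begin{proof}
If $\deg w''\ge2$, choose two units of $w''$, at $i\le j$, and move them to $i-1$ and $j+1$. Each of them lands in $J$, or lengthens $J$ by one, or lengthens $I$ by one. So the new function is admissible, has the same type, and its support contains $I$. The sum $\sum j^2w(j)$ has increased. There are finitely many admissible functions of given degree, so the process stops.
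\end{proof}

\begin{lemma}\label{supp}
Let $w$ have the longest support among the admissible functions of type $(c,y)$. Then its support contains the support of every other one.
\end{lemma}

\begin{proof}
Let $I=\seg{-l}{m}$ be the support of $w$, and $k=c-l-m$. Let $v$ be admissible of type $(c,y)$, with support $I'=\seg{-l'}{m'}$. By the symmetry $w\mapsto w^\vee$ it is enough to exclude $l'>l$. In that case $m'<m$. The function $v-\un_{I'}$ has degree at least $k$, and its support is a segment. Therefore
\begin{equation}\label{Nv}
N_v(t)\ge(t+l+1)_++\min(t_+,k)\ \text{ for }t<m',\qquad N_v(t)=c\ \text{ for }t\ge m'.
\end{equation}
If $k=0$, this gives $N_v\ge N_w$ and $N_v(-l)>N_w(-l)$, against \eqref{parts}. So $k\ge1$.

Let $I^+=\seg{-l-1}{m}$. Consider the functions $u\ge0$ of degree $k-1$ whose support is a segment contained in $I^+$. For each of them, $w_u=\un_{I^+}+u$ is admissible of degree $c$, with longer support than $w$. We get a contradiction by finding $u$ with $\mu(w_u)=\mu(w)$.

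Remove a unit from $w-\un_I$, at the right end of its support if this end is positive, and at the left end otherwise. This gives a first $u$. The function $w_u$ is obtained from $w$ by moving a unit to $-l$, so $\mu(w_u)<\mu(w)$. Now repeat the following step. If $u(j)\ge2$ for some $j<m$, move a unit from $j$ to $j+1$. Otherwise, if the least element $j$ of the support of $u$ is $\le0$, move the unit at $j$ to $j+1$. Each step keeps $u$ in our set and raises $\mu(w_u)$ by one.

When no step is possible, $u$ is supported on $[1,m]$ and $u(j)\le1$ for $j<m$. Then $N_u(t)\le\min(t_+,k-1)$ for $t<m$, and \eqref{Nv} gives $N_{w_u}\le N_v$. By \eqref{parts}, $\mu(w_u)\ge\mu(v)=\mu(w)$. So the value $\mu(w)$ was reached along the way.
\end{proof}

\begin{proposition}\label{max}
Let $w$ be the function \eqref{wmax} of an expansion of $(c,y)$ with $k$ minimal. Let $v$ be admissible of type $(c,y)$, and put $N=N_w-N_v$. Then $\sum_tN(t)=0$, and there are no $t<t'$ with $N(t)<0<N(t')$. In particular $H_v(n)\le H_w(n)$ for all $n$.
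\end{proposition}

\begin{proof}
The first assertion is \eqref{parts}. By Lemmas \ref{exp}, \ref{spread} and \ref{supp}, the support of $w$ contains that of $v$. So $w-v\ge0$ outside $J'=\{v\ge2\}$, while $w-v\le w''$ on $J'$. If $J'$ is empty, then $v=w$, as the degrees agree. Otherwise $N(t)\ge0$ for $t<\min J'$, and $N(t)\le0$ for $t\ge\max J'$. Thus $N(t)<0<N(t')$ with $t<t'$ would force $\seg{t}{t'}\subset J'$, and then $N(t')-N(t)\le\deg w''\le1$, which is absurd. It follows that all the partial sums $\sum_{t\le n+1}N(t)=H_w(n)-H_v(n)$ are non-negative.
\end{proof}

Since $H_w$ determines $w$, the minimal expansion is unique. We call $w$ the \emph{maximal character} of type $(c,y)$. The function $w^\vee$ is extremal and has the longest support in its type, so it is the maximal character of type $(c,c^2-y)$.

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) follows from Theorem \ref{char} and Lemmas \ref{exp} and \ref{spread}. By \eqref{rhoH} and Proposition \ref{max}, the maximum of $\rho(v)$ over the admissible $v$ of type $(c,y)$ is $\rho(w)=R(c,y)$. The maximum of $H_v(0)$ is $\rho(w^\vee)=R(c,c^2-y)$. Now (2) and (3) follow from Theorem \ref{char} and \eqref{h0}.
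\end{proof}

\begin{remark}
The criterion in (1) does not involve $K$, so the list of \cite[Theorem 3.6]{E} holds in every characteristic. (In the arXiv version of \cite{E}, Theorem 0.1 should be read with each $G_t$ intersected with $A_t$, as in Theorem 3.6 there. Otherwise it would exclude $\oc(5)\oplus\oc(7)$.) To see the L\"uroth semigroup, put $d=k+m$: then $dc-y=kd-e$ lies in $[k(d-k),kd]$.

For $c=6$, the values $y=1,2,3,4,7$ have no expansion, and
$$\begin{array}{c|cccccccccccccc}
y&0&5&6&8&9&10&11&12&13&14&15&16&17&18\\\hline
R(6,y)&1&2&3&2&3&4&5&6&5&6&7&8&8&10
\end{array}$$
\end{remark}

\section{Indecomposable bundles (gaps).}

We use Horrocks' theorem \cite{H} in the following form. A bundle $F$ on $\Ptw$ is the direct sum of line bundles and of the sheaf associated to the second syzygy module in the minimal free resolution of $H^1_*(F)$.

\begin{lemma}\label{split}
Let $\wF$ be globally generated, of character $v$, with $H^0(\wF^*)=H^1(\wF^*)=0$. Then $\wF=G\oplus P$, where $G(-1)$ is $0$-regular and $H^0(P(-1))=0$. The characters of $G$ and $P$ are the restrictions of $v$ to $j\le0$ and to $j\ge1$. The bundle $G$ has rank $v(0)$, and it has at least $v(0)-v(-1)$ summands $\oc(1)$.
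\end{lemma}

\begin{proof}
We have $H^1(\wF(-3))=0$. So the module $H^1_*(\wF)$ is the direct sum of its parts of degree $\le-4$ and $\ge-2$. Let $P$ be the summand of $\wF$ given by the second syzygy module of the latter part, and let $G$ be a complement given by Horrocks' theorem. This syzygy module is $H^0_*(P)$ and lives in degrees $\ge0$. So $H^0(P(-1))=0$, and by \eqref{h0} the character of $P$ vanishes for $j\le0$.

For $n\ge-3$ we have $H^1(G(n))=H^2(G(n))=0$. So $G(-1)$ is $0$-regular. Comparing \eqref{h0} and \eqref{chi} for $n=-2$, we see that the character of $G$ vanishes for $j\ge1$. By \eqref{rho}, $\rk G=v(0)$. Finally $G(-1)$ is globally generated, and its number of trivial summands is
$$h^2(G(-4))\ge\chi(G(-4))-h^0(G(-4))=v(0)-v(-1).\qedhere$$
\end{proof}

\begin{lemma}\label{one}
Let $F$ be indecomposable and globally generated, of rank $\ge2$ and character $v$, with $h^1(F^*)\le1$. Then $v(0)\le v(-1)+3$. If $v(0)>0$ and $v(1)>0$, then $h^1(F^*)=1$, and:
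\begin{enumerate}
\item[(i)] if $v(1)\ge2$, then $v(j)\ge3$ for some $j\ge1$;
\item[(ii)] if $v(0)\ge2$, then $v(j)\ge3$ for some $j\le-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\wF=G\oplus P$ as above. Either $F=\wF$, or $F$ is the quotient of $\wF$ by a section $\sigma=(\sigma_G,\sigma_P)$ which lies in no proper direct summand. Four linear forms are dependent, so $G$ has at most three summands $\oc(1)$. This gives the first assertion.

Assume $v(0),v(1)>0$. Then $G$ and $P$ are non-zero, so $F\ne\wF$ and $\sigma_P\neq0$. The bundle $P^*(1)$ is $0$-regular, because $H^1(P^*)=0$ and $H^0(P(-2))=0$. Hence the linear forms $\varphi(\sigma_P)$, for $\varphi\in\Hom(P,\oc(1))$, define the zero scheme of $\sigma_P$. This scheme is not a line, since $H^0(P(-1))=0$. So it is empty or a simple point $x$.

As $G(-1)$ is $0$-regular, $H^0(G)$ is spanned by the products of sections of $G(-1)$ with linear forms. Likewise $H^0(\ic_x\otimes G)$ is spanned by their products with linear forms vanishing at $x$ (use the Koszul complex and $H^1(G(-2))=0$). If $\sigma_P$ had no zero, we would get $\sigma_G=\varphi(\sigma_P)$ for some $\varphi:P\to G$. Then $\sigma$ would lie in the graph of $\varphi$, a proper summand. So $\sigma_P(x)=0$, and every element of $H^0(\ic_x\otimes G)$ has the form $\varphi(\sigma_P)$.

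We will use the following remark. If $M=M'\oplus\oc(h)$ with $M'\ne0$ and $M'(-h)$ globally generated, then any vector of the fibre of $M$ at $x$ lies in a proper summand. Indeed it lies in $M'$ or in the graph of a morphism $\oc(h)\to M'$.

Suppose (i) fails. By \eqref{i2}, the minimal resolution of $P$ is $0\to A\to H^0(P)\otimes\oc\to P\to0$, where $A$ is a sum of $v(1)=2$ line bundles. Since $H^0(P^*)=H^1(P^*)=0$, we have $P=P(A^*)$. The section $\sigma_P$ vanishes at $x$, so it is a vector of the fibre of $A$ at $x$. By the remark it lies in a line bundle summand $A_1$. Then $\sigma$ is a section of the proper summand $G\oplus P(A_1^*)$, a contradiction.

Suppose (ii) fails. If $v(0)=2$, then $G$ is a sum of two line bundles by \eqref{i1}. If $v(0)\ge3$, then $G$ has a summand $\oc(1)$ by Lemma \ref{split}. In both cases the remark shows that $\sigma_G(x)$ lies in a proper summand $G_1$ of $G$. So $\sigma_G=\sigma_1+\varphi(\sigma_P)$ with $\sigma_1\in H^0(G_1)$. Then $\sigma$ lies in the sum of $G_1$ and the graph of $\varphi$, again a contradiction.
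\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\,(2)]
Let $w$ be the maximal character. Since $a,b\ge3$, we have $R\ge20$ and $w\ge2$ on $[-2,3]$. Also $w\le2$ everywhere, except possibly at one point where $w=3$.

Let $F$ be indecomposable and globally generated, of rank $\ge R-1$, with character $v$ of type $(c,y)$. By \eqref{rho} and \eqref{rhoH}, $h^1(F^*)\le1$ and $H_w(-3)-H_v(-3)=R-\rho(v)\le1$. As $H_w(-3)\ge2$, we get $H_v(-3)>0$, and so $v(0)>0$. By Proposition \ref{max},
$$v(-1)=H_v(-2)-2H_v(-3)+H_v(-4)\le w(-1)+2\le5.$$
If $v(1)=0$, Lemma \ref{one} gives $\rho(v)=v(0)\le8$, which is too small. So $v(1)>0$. Hence $h^1(F^*)=1$ and $\rho(v)=R$.

With $N$ as in Proposition \ref{max}, this means $\sum_{t\le-2}N(t)=\sum_{t\ge-1}N(t)=0$. By the sign property of $N$, it vanishes for all $t\le-2$ or for all $t\ge-1$.

In the first case $v=w$ for $j\le-2$, so $v(-1),v(0)\ge2$. The inequality $H_v(-2)\le H_w(-2)$ gives $v(-1)\le w(-1)$. By (ii), $w$ takes the value $3$ at some $j\le-1$, and $v=w$ for all $j\le-1$. So $w\le2$ for $j\ge0$. In this range, $w-v$ is $\le0$ on $\{v\ge2\}$ and $\ge0$ to the right of it. Hence $N\le0$ everywhere, so $N=0$ and $v=w$. This contradicts (i).

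In the second case $v=w$ for $j\ge0$. By (i), $w$ takes the value $3$ at some $j\ge1$, so $w\le2$ for $j\le0$. In this range, $w-v$ is $\le0$ on $\{v\ge2\}$ and $\ge0$ to the left of it. Hence $N\ge0$ everywhere, so $v=w$. This contradicts (ii).
\end{proof}

\section{Indecomposable bundles (existence).}

Let $w$ be the maximal character \eqref{wmax}, and let $2\le r\le R-\nu$. If $m=0$, then $R\le3$. So $m\ge1$, that is, $w(1)>0$. The character of a sum of globally generated line bundles vanishes at $1$. Hence any rank two bundle given by Theorem \ref{char} is indecomposable. From now on $r\ge3$.

We define a bundle $G$ whose character is the restriction of $w$ to $j\le0$. Put $j_0=f-b$. If $f>0$ and $j_0<0$, let
$$G=\Coker\bigl(\oc(-j_0)\to\oc(l)\oplus\oc(b)\oplus\oc(1-j_0)\bigr),$$
for three forms without common zero. They have positive degrees, so $G$ is indecomposable of rank two, and $G(-2)$ is globally generated. Otherwise let $G$ be $\oc(l)\oplus\oc(b)$ with its trivial summands omitted, and with a summand $\oc(1)$ added if $f>0$ and $j_0=0$. Define $E\ne0$ in the same way from $w^\vee$.

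The ranks of $G$ and $E$ are $w(0)$ and $w(1)$, and both are at most $\nu$. Both bundles have $H^1=H^2=0$ in all twists $\ge-3$. Put
$$P=P(E),\qquad\wF=G\oplus P.$$
This bundle is globally generated, and $H^0(\wF^*)=H^1(\wF^*)=0$. By \eqref{h0} and \eqref{chern}, it has rank $\rho(w)=R$ and Chern classes $(c,y)$. Moreover $h^0(P(-1))=h^1(E(-2))=0$, so $\Hom(G,P)=0$.

We look for $F$ as a quotient of $\wF$ by a trivial subbundle. For such a quotient, $\Hom(\wF,\wF)\simeq\Hom(\wF,F)$. So an idempotent endomorphism of $F$ lifts to an idempotent $\pi$ of $\wF$ preserving the subbundle. It preserves $G$, and it induces idempotents $\pi_G$, $\pi_P$, $\pi_E$ of $G$, $P$, $E$. If $\pi_G$ and $\pi_E$ vanish, then $\pi$ is nilpotent, hence zero.

\begin{lemma}\label{Gnz}
If $G\ne0$, then $\wF$ has an indecomposable locally free quotient of rank $r$ by a trivial subbundle.
\end{lemma}

\begin{proof}
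Let $\xi$ be the subscheme of length $\nu$ of a smooth conic supported at a point $x$. Trivialize $\oc(1)$ on $\xi$. The linear forms surject onto $\Lambda=H^0(\oc_\xi)=K[\eps]/(\eps^\nu)$.

Each bundle $M\in\{E,G^*\}$ has a surjection $M\to\oc_\xi$ which is non-zero on every non-zero direct summand. If $M$ is indecomposable, any surjection will do. If $M=\oc(h_0)\oplus\oc(h_1)\oplus\cdots$ with $h_0\le h_1\le\cdots$, take $(1,\eps,\dots)$. Indeed, a line bundle summand of $M$ is given by a column of forms whose first non-zero entry is a constant. Call these surjections $\gamma_E$ and $\gamma_G$.

The map $H^0(E)\to\Lambda$ is onto, because $E(-1)$ is globally generated. We claim that $\ker\gamma_E$ is globally generated. If $H^0(E(-1))\to\Lambda$ is onto, this kernel is $0$-regular. This covers all cases except $E=\oc(1)$, and $E=\oc(1)^2$ with $\nu=3$. The first is excluded by $R\ge3+\nu$. In the second, choose coordinates $x_0,x_1,x_2$ restricting to $1,\eps,\eps^2$. The sections $(x_1,-x_0)$, $(x_2,-x_1)$, $(0,x_2)$ lie in the kernel. Their $2\times2$ minors define $\xi$, so they generate it.

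By the claim, the composite $P^*\to H^0(E)\otimes\oc\to\Lambda\otimes\oc$ has cokernel $\oc_\xi$. Since $G$ is globally generated, $\gamma_G$ lifts to a morphism $G^*\to\Lambda\otimes\oc$. Together these give a surjection $\wF^*\to\Lambda\otimes\oc$. Adding $R-\nu-r$ general sections of $\wF$, we get a surjection
$$\wF^*\to W\otimes\oc,\qquad W=\Lambda\oplus K^{R-\nu-r}.$$
Let $F^*$ be its kernel, and let $Q=\Coker(P^*\to W\otimes\oc)$. The sheaf $Q$ maps onto $\oc_\xi$. At $x$, the map $P^*\to\Lambda\otimes\oc$ has corank one. Each added section raises its rank at $x$ by one, because $\rk P\ge R-3\ge\dim W$. So the stalk $Q_x$ is a cyclic module, hence is indecomposable.

Let $\pi$ come from an idempotent of $F$. Its transpose preserves $P^*$ and acts on $W$, hence on $Q$. Replacing $\pi$ by $1-\pi$, we may assume that it acts as zero on $Q_x$. The morphism $G^*=\wF^*/P^*\to Q$ is equivariant, and its composite with $Q\to\oc_\xi$ is $\gamma_G$. So $\gamma_G$ kills the image of the transpose of $\pi_G$, and $\pi_G=0$.

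Next, $P^*\to W\otimes\oc$ extends uniquely to $H^0(E)\otimes\oc$, since $H^0(P)=H^0(E)^*$. By uniqueness the extension is equivariant. It induces an equivariant morphism $E\to Q$ whose composite with $Q\to\oc_\xi$ is $\gamma_E$. So $\pi_E=0$ as well, and $\pi=0$.
\end{proof}

In the remaining case we glue two fibres of $E$, as one does to construct bundles on a nodal curve.

\begin{lemma}\label{Gz}
The same holds if $G=0$.
\end{lemma}

\begin{proof}
Any quotient $F$ of $P$ by a trivial subbundle has $H^0(F^*)=H^0(F(-1))=0$. So it has no line bundle summand, and this settles $r=3$. If $E$ is indecomposable, then $\pi_E\in\{0,1\}$ and every such quotient is indecomposable. We may thus assume $r\ge4$ and $E=\bigoplus_{i=1}^n\oc(h_i)$, with $2\le n\le\nu$ and $h_1\ge\dots\ge h_n\ge1$. As $R\ge4+n>2n$, we have $h_1\ge2$.

Trivialize $\oc(1)$ at two points $x\ne x'$. Let $\tau\in GL_n(K)$ be a unipotent Jordan block if all the $h_i$ are equal, and the cyclic permutation $i\mapsto i+1$ otherwise. Put
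$$V_0=\{\sigma\in H^0(E)\mid\sigma(x')=\tau\sigma(x)\}.$$
This space has dimension $h^0(E)-n=R$.

We check that $V_0$ generates $E$. If not, there are a point $p$ and non-zero row vectors $\omega,\lambda$ with $\omega\sigma(p)=\lambda\sigma(x')-\lambda\tau\sigma(x)$ for all $\sigma\in H^0(E)$. The sections of $E$ take independent values at two points, so $p\ne x,x'$. Three points impose independent conditions in degree $\ge2$, so $\lambda_i=(\lambda\tau)_i=0$ whenever $h_i\ge2$. This is already absurd if the $h_i$ are equal. In degree one, the three evaluations satisfy at most one relation up to a scalar, and its coefficients are non-zero. So $\lambda$ is an eigenvector of the cyclic permutation, with $\lambda_1=0$. There is no such eigenvector.

Take a general $V\subset V_0$ of dimension $r+n$, and put $F=P/(V^\perp\otimes\oc)$. Since $V$ generates $E$, this is a bundle of rank $r$. An idempotent of $F$ gives an idempotent $\pi_E=(\pi_{ij})$ preserving $V$. Hence $\pi_E(x')\tau=\tau\pi_E(x)$.

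If the $h_i$ are equal, $\pi_E$ is a constant matrix commuting with a Jordan block, so it has a single eigenvalue. Otherwise $\pi_{i+1,j+1}(x')=\pi_{ij}(x)$, with indices modulo $n$. So the diagonal entries, which are constants, are equal. Also $\pi_{ij}=0$ when $h_i<h_j$; in particular $\pi_{n1}=0$. If $n=3$ and $h_i=h_{i+1}$ for some $i\le2$, the constant $\pi_{i,i+1}$ is a value of $\pi_{31}$, so it vanishes. Thus $\pi_E$ is block triangular with triangular diagonal blocks, and again it has a single eigenvalue. In all cases $\pi_E$ is $0$ or $1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Lemmas \ref{Gnz} and \ref{Gz} give (1). For the last assertion fix $0<\delta<1$. For given $k$, at most $8k+1$ values of $e$ have $a<3$, $b<3$ or $\nu=3$. So at most $(4\delta^2+o(1))c^2$ integers $y$ have such an expansion with $k\le\delta\sqrt c$. It is then enough to show that all but $o(c^2)$ of the $y$ have an expansion with $k\le\delta\sqrt c$. By dominated convergence, it suffices to treat $y=\lfloor\theta c^2\rfloor$, for a fixed irrational $\theta\in(0,1)$ and $c$ large.

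For $\delta\sqrt c/2\le k\le\delta\sqrt c$, the successive differences of the numbers $y/(c-k)$ tend uniformly to $\theta$. The multiples of $\theta$ are dense modulo $1$. So for $c$ large, one of these numbers has fractional part less than $\delta^2/4$. For this $k$ we have $y=d(c-k)+e$ with $0\le e\le k^2$ and $d\sim\theta c$. Put $m=d-k$ and $l=c-d$. Both exceed $k$, so $(k,l,m,e)$ is an expansion.
\end{proof}

\section{Morphisms from $\Ptw$ to Grassmannians.}\label{S:Gr}

Let $\Gr(r,r+s)$ be the Grassmannian of $r$-dimensional quotients of a space $V$ of dimension $r+s$. A morphism $\varphi:\Ptw\to\Gr(r,r+s)$ is a surjection $V\otimes\oc\to F$ onto a bundle of rank $r$. Its \emph{class} is $(c_1(F),c_2(F))$. We call $\varphi$ \emph{nondegenerate} if its image lies in no standard sub-Grassmannian $\Gr(r,r+s-1)$ or $\Gr(r-1,r+s-1)$. This means that $V\to H^0(F)$ is injective and that $H^0(F^*)=0$. The case $r=s=2$ is the Grassmannian $G(1,3)$ of \cite{ELN} and \cite{E}.

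\begin{theorem}
Let $r,s\ge2$ and $c>0$. There is a nondegenerate morphism $\Ptw\to\Gr(r,r+s)$ of class $(c,y)$ if and only if $(c,y)$ has an expansion and
$$r\le R(c,y),\qquad s\le R(c,c^2-y).$$
If moreover $0<y<c^2$, it can be chosen birational onto its image.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{A}. Conversely, Theorem \ref{char} gives a globally generated $F$ of rank $r$ without trivial summand, whose character $w$ is the maximal one. Then $h^0(F)=r+R(c,c^2-y)$, and $r+s$ general sections of $F$ define the morphism.

For the last assertion we may assume $0<y\le c^2/2$, using $\Gr(r,r+s)\simeq\Gr(s,r+s)$. Then $\mu(w)\le c/2<c$, so $l\ge1$. Also $l<c$, since $y\ne0$. Let $F'$ be the quotient of $F$ by $r-2$ general sections. By \eqref{h0}, $H^0(F'(-l))\ne0$ and $H^0(F'(-l-1))=0$. So there is an exact sequence
$$0\to\oc(l)\to F'\to\ic_Z(c-l)\to0,$$
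with $Z$ finite or empty, and $\ic_Z(c-l)$ has at least two independent sections.

Fix $x\notin Z$. The subschemes $\xi$ of length two containing $x$ form an irreducible surface. Write $r+d(\xi)$ for the rank of $H^0(F)\to H^0(F|_\xi)$. The number $d(\xi)$ is at least the corresponding number for $F'$. The sections of $\oc(l)$ show that $d(\xi)\ge1$ for every $\xi$. The sequence shows that $d(\xi)\ge2$ for general $\xi$.

If $\varphi$ is constant on $\xi$, the image of $V$ in $H^0(F|_\xi)$ has dimension $r$. This is a condition of codimension $s\,d(\xi)$ on the $r+s$ sections. Letting $\xi$ vary, we exclude a set of codimension at least $\min(2s-2,s-1)>0$. So, for general sections, the scheme-theoretic fibre of $\varphi$ through $x$ is the simple point $x$. Since $c>0$, the morphism $\varphi$ is finite. Hence it is a closed immersion over a neighbourhood of $\varphi(x)$.
\end{proof}

In particular, every pair $(c,y)$ of Ellia's list with $0<y<c^2$ comes from a surface of bidegree $(y,c^2-y)$ in $G(1,3)$ whose normalization is $\Ptw$.

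\end{document}
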